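\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ot}{\otimes}
\newcommand{\hb}{\mathrm{b}}

\begin{document}

\title{Split non commutative truncated polynomial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S10; Secondary 16E40, 16S80}
\keywords{Twisting maps, truncated polynomial rings, Hochschild cohomology}

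\begin{abstract}
Guccione, Guccione and Valqui classified the twisted tensor products of an algebra $A$ with $k[y]/\langle y^n\rangle$ under an invertibility hypothesis and two commutation hypotheses. We remove both commutation hypotheses. The answer involves obstructions in the Hochschild cohomology of a subalgebra of $A$, and it also contains their theorem on upper triangular extensions. When $A$ is a finite product of division algebras we remove the invertibility hypothesis as well. For \'etale algebras we obtain an explicit list of all the twisting maps and of the resulting algebras.
\end{abstract}

\maketitle

\section*{Introduction}
Let $A$ be an algebra over a commutative ring $k$ and let $C_n:=k[y]/\langle y^n\rangle$, with $n\ge2$. A \emph{twisted tensor product} of $A$ with $C_n$ is an algebra structure on $A\ot_k C_n$ in which $A$ multiplies on the left, and $C_n$ on the right, in the obvious way. In \cite{GGV} these algebras are named \emph{non commutative truncated polynomial extensions} of $A$. Each one is encoded by its twisting map $s\colon C_n\ot A\to A\ot C_n$ (see \cite{CSV}), or equivalently by the maps $\gamma^r_j\colon A\to A$ given by
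$$
y^ra=\sum_{j=0}^{n-1}\gamma^r_j(a)y^j .
$$
We write $\partial:=\gamma^1_0$ and $B:=\ker\partial$.

Complete lists of twisting maps are known for few pairs of algebras. Cibils \cite{C} used the quiver of a self-map to treat $k^r$ and $k\times k$, and his method was developed in \cite{JLNS}. Cortadellas, L\'opez Pe\~na and Navarro \cite{CLN} treated $k^r$ and any two dimensional algebra, in particular $C_2$. The case $n=2$ is also studied in \cite{GGV0}. For arbitrary $n$, Arce \cite{A} characterizes twisting maps through matrix representations, and McPhate \cite{M} studies those with $\gamma^1_j=0$ for $j>1$. Brzezi\'nski \cite{Br} gives a general deformation theory of twisted tensor products, based on a double complex.

The strongest classification results that we know for arbitrary $n$ are the two main theorems of \cite{GGV}. The first one \cite[Theorem~3.2]{GGV} determines the twisting maps for which, for some $h\ge 2$,
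\begin{itemize}
\item[(i)] $\partial^h=0$ and $\partial^{h-1}(x)$ is invertible for some $x\in A$,
\item[(ii)] $B$ is central in $A$,
\item[(iii)] $s$ restricts to the flip on $C_n\ot B$.
\end{itemize}
The second one \cite[Theorem~4.1]{GGV} is an obstruction theory for the upper triangular maps, those with $\partial=0$. This is condition~(i) with $h=1$. Our first result has both theorems as special cases, and assumes neither (ii) nor~(iii).

\begin{thmA}
If a twisting map satisfies \textup{(i)} for some $h\ge1$, then $n=mh$ and $A$ has a right $B$-basis $b_0=1,b_1,\dots,b_{h-1}$ with $\partial(b_j)=b_{j-1}$ for $j\ge1$. Conversely, take any subalgebra $B$ with such a basis, and let $\partial$ be the corresponding right $B$-linear map. If $m=1$, exactly one twisting map has $\gamma^1_0=\partial$. If $m\ge2$, the twisting maps with $\gamma^1_0=\partial$ are in bijection with the following data:
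\begin{itemize}
\item[-] arbitrary elements $\gamma^1_{lh}(b_j)\in A$, for $1\le l<m$ and $1\le j<h$,
\item[-] an arbitrary algebra endomorphism $\beta$ of $B$ and an arbitrary derivation $\delta\colon B\to (A/B)_\beta$,
\item[-] for $l=2,\dots,m-1$, a solution $g_l=\gamma^1_{lh}|_B$ of the equation $\hb g_l=-F_l$.
\end{itemize}
Here $\hb$ is the Hochschild coboundary and $F_l$ is an explicit $2$-cocycle of $B$, determined by the data of smaller index. Its values lie in $A$, with a bimodule structure that depends only on $\beta$, $\delta$ and $l$.
\end{thmA}

For every $h$ the class of $F_l$ can be non zero, even if $A$ is a field (Example~\ref{obstructed}). Theorem~A is the simplest case of Theorem~\ref{classification}, in which $A$ is a product of blocks and $h$ may change from one block to another. We call the corresponding twisting maps \emph{split}. This generality allows us to drop (i) too.

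\begin{thmB}
If $A$ is a finite product of division algebras, then Theorem~\ref{classification}, together with Lemma~\ref{topblocks}, describes every twisting map $C_n\ot A\to A\ot C_n$. If $k$ is a field and $A$ is \'etale, there are no obstructions. In that case the twisting maps with given $\partial$ and $\beta$, when they exist, are parametrized by an affine space of explicit dimension, and they all produce the same algebra, up to isomorphism.
\end{thmB}

We do not classify the non split twisting maps of an arbitrary algebra. They already exist for $M_3(k)$ (Example~\ref{nonsplit}).

From \cite{GGV} we take the elements $b_j$, the block triangular form of $(\gamma^r_j)$, and the idea of advancing $h$ coefficients at a time. The basis of $A$ and the relation $h\mid n$ in Theorem~A are \cite[Theorem~2.10 and Proposition~2.8]{GGV}. The appearance of a matrix ring for $m=1$ is in the spirit of the recognition theorems of \cite{AAR}. The new ingredient is Theorem~\ref{step}: an extension $D$ can be prolonged precisely when there is an algebra map $\lambda\colon B\to D$ with $\lambda(b)y=yb$.

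All algebras are associative and unitary, all maps are $k$-linear, and $\ot$ stands for $\ot_k$. For a $B$-bimodule $M$ and endomorphisms $\alpha,\beta$ of $B$, the symbol ${}_\alpha M_\beta$ denotes $M$ with its actions twisted by $\alpha$ and $\beta$.

Section~1 introduces split operators. In Section~2 we attach a chain of ideals to a split extension, and in Section~3 we show how to pass from one quotient to the next. Section~4 contains the classification, and Section~5 is devoted to Theorem~B.

\section{Basic notions}
This section has two parts. First we enlarge slightly the class of extensions, so that it contains the quotients needed later. Then we describe the operators $\partial$ that we will allow.

\subsection{Extensions of a given shape}
Fix a decomposition $A=\prod_{i\in X}A_i$ into finitely many non zero algebras, the \emph{blocks}, and let $e_i$ be the unit of $A_i$. For Theorem~A it suffices to take $X$ with one element.

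\begin{definition}
Let $\nu\colon X\to\{1,2,\dots\}$. An \emph{extension of shape $\nu$} is an algebra $D\supseteq A$ with an element $y$ such that, for each $i$, we have $e_iy^{\nu(i)}=0$ and the \emph{row} $e_iD$ is a free left $A_i$-module with basis $e_iy^j$ $(0\le j<\nu(i))$. We identify two extensions if there is an isomorphism between them that preserves $A$ and $y$.
\end{definition}

The twisting maps $C_n\ot A\to A\ot C_n$ correspond to the extensions of constant shape~$n$. Notice that $e_iDy^j=\bigoplus_{t\ge j}A_iy^t$.

Since $D=A\oplus Dy$, we can identify the left $D$-module $V:=D/Dy$ with $A$. Let $\partial$ be the action of $y$ on $V$, which we call the \emph{operator} of $D$, and let $B:=\ker\partial$. An element $b\in A$ lies in $B$ if and only if $yb\in Dy$. Therefore $B$ is a subalgebra, $V$ is a $D$-$B$-bimodule, and $\partial$ is right $B$-linear. For the same reason, if $R$ is a right ideal of $D$, then $Ry$ is stable under right multiplication by $B$.

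\subsection{Split operators}
\begin{definition}
A map $\partial\colon A\to A$ is \emph{split}, with \emph{heights} $h_i\ge1$, if $B:=\ker\partial$ is a subalgebra, $\partial$ is right $B$-linear, and for each $i$
$$
\partial(A_i)\subseteq A_i,\qquad \partial^{h_i}(A_i)=0,\qquad \partial^{h_i-1}(x_i)=e_i\ \text{ for some }x_i\in A_i.
$$
An extension is \emph{split} if its operator is.
\end{definition}

In this case $B=\prod B_i$, where $B_i:=e_iB$. Set $b_{i,j}:=\partial^{h_i-1-j}(x_i)$ for $0\le j<h_i$. The map $\partial^j$ sends $A_i\cap\ker\partial^{j+1}$ to $B_i$, and $b_{i,j}$ to $e_i$. It follows by induction on $j$ that the $b_{i,j}$ form a right $B_i$-basis of $A_i$, with $b_{i,0}=e_i$. Conversely, any subalgebras $B_i\subseteq A_i$ with bases of this form define a split operator.

For one block, an extension is split if and only if it satisfies~(i). Indeed, if $q:=\partial^{h-1}(x)$ is invertible, then $\partial(q^{-1})q=\partial(1)=0$, and we can replace $x$ with $xq^{-1}$.

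Until the end of Section~4, $\partial$ is split. Given an algebra map $\varphi\colon B\to A_i$, let $S(\varphi)$ be the left $A_i$-module of the maps $u\colon A\to A_i$ such that $u(ab)=u(a)\varphi(b)$ for $a\in A$ and $b\in B$.

\begin{lemma}\label{semilinear}
Suppose that $\varphi(e_p)=e_i$, and let $\theta\in S(\varphi)$ satisfy $\theta(1)=e_i$. Then $\theta\partial^j$ $(0\le j<h_p)$ is a basis of $S(\varphi)$, and $\theta\partial^j=0$ for $j\ge h_p$.
\end{lemma}

\begin{proof}
Each $u\in S(\varphi)$ satisfies $u(a)=u(ae_p)$. So $u\mapsto(u(b_{p,r}))_r$ is an isomorphism $S(\varphi)\to A_i^{h_p}$. Now $\theta\partial^j(b_{p,r})$ is $e_i$ if $r=j$, and $0$ if $r<j$.
\end{proof}

\begin{lemma}\label{E}
The algebra $E:=\End(A_B)\cong\prod M_{h_i}(B_i)$, with $y:=\partial$, is an extension of shape $h$ and operator $\partial$. If $D$ has shape $\nu$ and operator $\partial$, then $\nu\ge h$, and the action on $V$ is a surjection $D\to E$ with kernel $I:=\bigoplus_ie_iDy^{h_i}$.
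\end{lemma}

\begin{proof}
Apply Lemma~\ref{semilinear} with $\varphi$ and $\theta$ given by multiplication by $e_i$, and note that $ay^j$ acts on $V$ as $a\partial^j$.
\end{proof}

\begin{lemma}\label{topblocks}
If $D$ has constant shape $n$ and $h_i=n$, then $e_i$ is central in $D$ and $e_iD=e_iE\cong M_n(B_i)$.
\end{lemma}

\begin{proof}
We have $e_iI=0$, and $e_i$ is central in $E$. Thus $e_iD(1-e_i)=0$ and $e_iD\cong e_iE$. The right $e_iE$-module $(1-e_i)De_i$ is contained in $I\subseteq Dy$, and so it is killed by $e_i\partial^{n-1}$. This element is a matrix unit of $M_n(B_i)$, so it generates the unit ideal. Hence the module is zero.
\end{proof}

So the blocks of height $n$ are direct factors that carry no further information. In the classification we may assume that $h_i<n$ for all $i$.

\section{A chain of ideals}
In this section $D$ is an extension with operator $\partial$ and shape $\nu$, where $\nu(i)>h_i$ for all $i$. We associate with $D$ an endomorphism of $B$, and show that it controls a descending chain of ideals.

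Since $e_iI$ is a right ideal, $e_iI/e_iIy\cong A_i$ is an $A_i$-$B$-bimodule. Hence there is an algebra map $\beta_i\colon B\to A_i$ such that
\begin{equation}\label{beta}
e_iy^{h_i}b\equiv\beta_i(b)y^{h_i}\pmod{e_iDy^{h_i+1}}.
\end{equation}
Choose $d\in D$ with $dy=yb$. Because $h_i<\nu(i)$, we can cancel one $y$ and get
\begin{equation}\label{beta2}
e_iy^{h_i-1}d\equiv\beta_i(b)y^{h_i-1}\pmod{e_iDy^{h_i}}.
\end{equation}
Letting both sides act on $x_i\in V$, we obtain $\beta_i(b)=\partial^{h_i-1}(d\cdot x_i)\in B_i$. Thus $\beta:=\sum_i\beta_i$ is an algebra endomorphism of $B$.

\begin{definition}
An endomorphism $\beta$ of $B$ is \emph{compatible} if there is a map $f\colon X\to X$ such that $e_i\beta(e_{f(i)})=e_i$ for all $i$. If the endomorphism $\beta$ of $D$ is compatible, we say that $D$ has \emph{type} $(\partial,\beta)$.
\end{definition}

Compatibility is automatic if there is only one block, or if the $B_i$ have no non trivial idempotents. For a compatible $\beta$ and $l\ge0$ we set
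$$
\beta^l_i(b):=e_i\beta^l(b)\qquad\text{and}\qquad\nu_l(i):=h_i+h_{f(i)}+\dots+h_{f^{l-1}(i)},
$$
with $\nu_0=0$. Then
$$
\beta^{l+1}_i=\beta_i\circ\beta^l_{f(i)},\qquad \beta^l_i(e_{f^l(i)})=e_i,\qquad\nu_{r+l}(i)=\nu_r(i)+\nu_l(f^r(i)).
$$
For one block, $\nu_l=lh$.

\begin{proposition}\label{chain}
Let $D$ have type $(\partial,\beta)$. Set $R_{i,l}:=e_iDy^{\nu_l(i)}$ and $J_l:=\bigoplus_iR_{i,l}$. The following facts hold:
\begin{enumerate}
\item $R_{i,l}$ is a right ideal, and $R_{i,l}I\subseteq R_{i,l+1}$.
\item If $l\ge1$, $b\in B$ and $dy=yb$, then
$$e_iy^{\nu_l(i)-1}d\equiv\beta^l_i(b)y^{\nu_l(i)-1}\pmod{R_{i,l}}.$$
\item If $\nu_l(i)<\nu(i)$, then $\nu_{l+1}(i)\le\nu(i)$, and the formula
$$wa\equiv\widehat w(a)y^{\nu_l(i)}\pmod{R_{i,l}y}\qquad(a\in A)$$
defines a surjection $R_{i,l}\to S(\beta^l_i)$, $w\mapsto\widehat w$, with kernel $R_{i,l+1}$.
\item $e_iDe_p=0$ unless $p=f^r(i)$ for some $r\ge0$.
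\item If $l\ge1$ and $a\in A_p$, then $y\cdot ay^{\nu_l(p)-1}\equiv\partial(a)y^{\nu_l(p)-1}\pmod{J_l}$. In particular, $J_l$ is a two sided ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1)--(3) by induction on $l$. Clearly $R_{i,0}$ is a right ideal. Suppose that all the $R_{i,l}$ are right ideals and that the assertions hold for smaller indices.

For $l=1$, item (2) is \eqref{beta2}. Let $l\ge2$, $p:=f(i)$ and $t:=\nu_{l-1}(p)$, so that $\nu_l(i)=h_i+t$. By \eqref{beta}, $e_iy^{h_i}(1-e_p)\in e_iDy^{h_i+1}$. Therefore, modulo the right ideal $R_{i,l}$,
$$
e_iy^{h_i+t-1}d\equiv e_iy^{h_i}\,e_py^{t-1}d\equiv e_iy^{h_i}\beta_p^{l-1}(b)y^{t-1}\equiv\beta^l_i(b)y^{h_i+t-1}.
$$
The second congruence uses the inductive hypothesis and $e_iy^{h_i}Dy^t\subseteq R_{i,l}$, and the third one uses \eqref{beta}. This proves (2).

Multiplying (2) by $y$ gives $e_iy^{\nu_l(i)}b\equiv\beta^l_i(b)y^{\nu_l(i)}$ modulo $R_{i,l}y$, which is also true for $l=0$. Assume that $\nu_l(i)<\nu(i)$. Then $\widehat w\in S(\beta^l_i)$ for all $w\in R_{i,l}$. The map $w\mapsto\widehat w$ is left $A_i$-linear, $\widehat{wy}=\widehat w\partial$, and $\widehat w(1)=e_i$ for $w=e_iy^{\nu_l(i)}$. By Lemma~\ref{semilinear}, the elements $e_iy^j$ with $\nu_l(i)\le j<\nu_{l+1}(i)$ are sent to a basis, and those with larger $j$ to zero. This proves (3). It also shows that
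$$
R_{i,l+1}=\{w\in R_{i,l}: wD\subseteq R_{i,l}y\},
$$
which is a right ideal and contains $R_{i,l}I$, since $I$ is an ideal inside $Dy$. If $\nu_l(i)\ge\nu(i)$, then $R_{i,l}=R_{i,l+1}=0$. The induction is complete.

If $p\ne f^t(i)$, then $\beta^t_i(e_p)=0$, and so $R_{i,t}e_p\subseteq R_{i,t+1}$ by (3). Iterating, we get (4). We also get $e_iDe_p\subseteq R_{i,r}$ if $r$ is the least integer with $f^r(i)=p$. When $i\ne p$ we have $r\ge1$, and hence, for $a\in A_p$,
$$
e_iya\,y^{\nu_l(p)-1}\in e_iDy^{\nu_{r+l}(i)-1}\subseteq R_{i,l}.
$$
Since $e_pya\equiv\partial(a)$ modulo $e_pDy$, the congruence in (5) follows. Multiplying it on the right by powers of $y$, we see that $yJ_l\subseteq J_l$.
\end{proof}

\begin{corollary}\label{admissible}
If $D$ has constant shape $n$ and type $(\partial,\beta)$, then
\begin{equation}\label{adm}
\text{for each $i\in X$ there is an integer $m_i$ such that }\nu_{m_i}(i)=n.
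\end{equation}
\end{corollary}

\begin{proof}
By item (3), the increasing sequence $\nu_l(i)$ cannot jump over $n$.
\end{proof}

Whenever \eqref{adm} holds we have $m_{f(i)}\ge m_i$, because $\nu_{m_i-1}(f(i))=n-h_i<n$.

\begin{remark}\label{stable}
Suppose that $Z\subseteq X$ satisfies $f(Z)\subseteq Z$, and let $e_Z:=\sum_{i\in Z}e_i$. By item~(4), $e_ZD(1-e_Z)=0$. So $d\mapsto e_Zd$ is an algebra map from $D$ onto $e_ZD$. The latter is an extension of $e_ZA$, whose type is the restriction of $(\partial,\beta)$.
\end{remark}

\section{Adding one level}
Fix $\partial$ and a compatible $\beta$. An extension has \emph{level} $l\ge2$ if it has type $(\partial,\beta)$ and shape $\nu_l$. The only extension of level~$1$ is, by definition, $E$. If $D^+$ has level $l+1$, then $D:=D^+/J_l$ has level $l$, and we say that $D^+$ \emph{prolongs} $D$. Here we find all the prolongations of a given $D$ of level $l$. We will use the left annihilator of $y$ in $D$, which is
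$$
N:=\bigoplus_iA_iy^{\nu_l(i)-1}.
$$

\begin{definition}
A \emph{lifting} of $D$ is an algebra map $\lambda\colon B\to D$ such that, for all $b\in B$ and $i\in X$,
\begin{align}
\lambda(b)y&=yb,\label{lift1}\\
e_iy^{\nu_l(i)-1}\lambda(b)&=\beta^l_i(b)y^{\nu_l(i)-1}.\label{lift2}
\end{align}
\end{definition}

For $l\ge2$, condition \eqref{lift2} follows from \eqref{lift1}, by Proposition~\ref{chain}(2).

\begin{theorem}\label{step}
The prolongations $D^+$ of $D$ are in bijection with the pairs formed by a lifting $\lambda$ of $D$ and an arbitrary family
$$
c_{i,j}\in A_i\qquad(i\in X,\ 1\le j<h_{f^l(i)}).
$$
The lifting is determined by $yb\equiv\lambda(b)y\pmod{J_ly}$ in $D^+$, and $c_{i,j}$ is the coefficient of $y^{\nu_l(i)}$ in $e_iy\,b_{f^l(i),j}\in D^+$.
\end{theorem}

\begin{proof}
Call $\lambda\colon A\to D$ a \emph{full lifting} if its restriction to $B$ is a lifting and
$$
ya=\partial(a)+\lambda(a)y,\qquad\lambda(ab)=\lambda(a)\lambda(b)\qquad(a\in A,\ b\in B).
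$$
We divide the proof into three steps.

\smallskip
\noindent\emph{First step: the pairs correspond to the full liftings.}
Let $\lambda$ be a lifting. Since the $b_{p,j}$ are bases and $\lambda(b)y=yb$, extending $\lambda$ to a full lifting amounts to choosing, for each $p$ and $1\le j<h_p$, an element
$$
d_{p,j}=\lambda(b_{p,j})\in D\lambda(e_p)\quad\text{with}\quad d_{p,j}\,y=yb_{p,j}-b_{p,j-1}.
$$
The equation has a solution $d\in D$, and then $d\lambda(e_p)$ is also a solution, because $d\lambda(e_p)y=dye_p$. The possible choices form a coset of $N\lambda(e_p)$. By \eqref{lift2}, this is the sum of the $A_iy^{\nu_l(i)-1}$ with $f^l(i)=p$. So the choice consists exactly in prescribing, for each such $i$, the coefficient $c_{i,j}$ of $y^{\nu_l(i)-1}$ in $e_id_{p,j}$.

\smallskip
\noindent\emph{Second step: a prolongation gives a full lifting, and is determined by it.}
The left annihilator of $y$ in $D^+$ is contained in $J_l$. Hence $(a,d)\mapsto a+dy$ identifies $W:=A\oplus D$ with the $D^+$-$B$-bimodule $D^+/J_ly$. Define $\lambda\colon A\to D$ by $ya\equiv\partial(a)+\lambda(a)y$ modulo $J_ly$. Clearly $\lambda(1)=1$. The equality $y(ab)=(ya)b$ gives $\lambda(ab)=\lambda(a)\lambda(b)$, and Proposition~\ref{chain}(2), applied to $D^+$, gives \eqref{lift2}. So $\lambda$ is a full lifting. The algebra $A$ acts on $W$ componentwise, and $y$ acts as
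\begin{equation}\label{Y}
Y(a,d):=\bigl(\partial(a),\lambda(a)+yd\bigr).
\end{equation}
If $w\in D^+$ kills $W$, then $wD^+\subseteq J_ly$, and so $w\in J_{l+1}=0$ by Proposition~\ref{chain}(3). Thus $D^+$ is the subalgebra of $\End_k(W)$ generated by $A$ and $Y$, and this depends only on $D$ and $\lambda$.

\smallskip
\noindent\emph{Third step: every full lifting occurs.}
Given $\lambda$, define $Y$ on $W:=A\oplus D$ by \eqref{Y}, and let $D^+\subseteq\End_k(W)$ be the algebra generated by $A$ and $Y$. Consider the maps
$$
\pi(a,d):=a+dy,\qquad\tau(a,d):=(0,a+dy),\qquad\rho_b(a,d):=\bigl(ab,d\lambda(b)\bigr)\quad(b\in B).
$$
They are left $A$-linear. The equality $ya=\partial(a)+\lambda(a)y$ gives $\pi Y=y\pi$ and $\tau Y=Y\tau$. The equality $\lambda(ab)=\lambda(a)\lambda(b)$ gives $\rho_bY=Y\rho_b$. So $\tau$ and the $\rho_b$ commute with all of $D^+$.

The map $\pi\colon W\to D$ is onto, with kernel $0\oplus N$. It induces a surjective algebra map $D^+\to D$ that fixes $A$ and sends $Y$ to $y$. Its kernel is
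$$
K=\{u\in D^+:u(W)\subseteq0\oplus N\}.
$$
Let $u\in e_iK$. Since $u\tau=\tau u=0$, the map $u$ vanishes on $\tau(W)=0\oplus D$. Hence it is determined by the map $\bar u\colon A\to A_i$ defined by
$$
u(a,0)=\bigl(0,\bar u(a)y^{\nu_l(i)-1}\bigr).
$$
From $u\rho_b=\rho_bu$ and \eqref{lift2} we get $\bar u\in S(\beta^l_i)$. The injection $u\mapsto\bar u$ is left $A_i$-linear, and $\overline{uY}=\bar u\partial$. Moreover, $Y^j(1,0)=(0,y^{j-1})$ for $j\ge1$. So the element $u=e_iY^{\nu_l(i)}$ of $e_iK$ has $\bar u(1)=e_i$. By Lemma~\ref{semilinear}, the $e_iY^j$ with $\nu_l(i)\le j<\nu_{l+1}(i)$ form an $A_i$-basis of $e_iK$, and $e_iY^{\nu_{l+1}(i)}=0$.

Therefore $D^+$ is an extension of shape $\nu_{l+1}$. Its operator is $\partial$, because $K\subseteq D^+Y$. Evaluation at $(1,0)$ induces an isomorphism $D^+/KY\to W$, which sends $a$ to $(a,0)$ and $aY^j$ to $(0,ay^{j-1})$. It sends $e_iY^{h_i}b$ to $(0,e_iy^{h_i-1}\lambda(b))$. So $D^+$ has type $(\partial,\beta)$, by \eqref{lift2} if $l=1$ and by \eqref{beta2} if $l\ge2$. It also sends $Ya$ to $(\partial(a),\lambda(a))$. Thus $D^+$ prolongs $D$, and its full lifting is $\lambda$.
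\end{proof}

It remains to find the liftings. Let $x:=\sum x_i$. Then $A=\partial(A)\oplus xB$, and $\partial$ induces an isomorphism of right $B$-modules $A/B\to\partial(A)$.

\begin{proposition}\label{levelone}
The liftings $\Lambda$ of $E$ are in bijection with the derivations $\delta\colon B\to(A/B)_\beta$, through
\begin{equation}\label{Lambda}
\Lambda(b)(\partial a)=\partial(ba),\qquad\Lambda(b)(x)=\partial\delta(b)+x\beta(b).
\end{equation}
\end{proposition}

\begin{proof}
The first formula is \eqref{lift1}, and it is well defined because $B$ is a subalgebra. Given this formula, both sides of \eqref{lift2} vanish on $\partial(A)$. Evaluated at $x$, condition \eqref{lift2} says that $\Lambda(b)(x)\in\partial(A)+x\beta(b)$. So the maps that satisfy both conditions are those in \eqref{Lambda}, with $\delta$ any linear map. Finally,
$$
\Lambda(b)\Lambda(b')(x)=\partial\bigl(b\delta(b')+\delta(b)\beta(b')\bigr)+x\beta(bb'),
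$$
and so $\Lambda$ is an algebra map if and only if $\delta$ is a derivation.
\end{proof}

Now let $l\ge2$. The quotient $D/J_2$ prolongs $E$, and so it determines $\Lambda$ and $\delta$. Let $M_l$ be $A$ with the $B$-bimodule structure
$$
b\cdot a\cdot b':=\Lambda(b)(a)\,\beta^l(b').
$$
By \eqref{Lambda} there is an exact sequence of bimodules, compatible with the blocks,
\begin{equation}\label{ses}
0\longrightarrow(A/B)_{\beta^l}\overset{\partial}{\longrightarrow}M_l\longrightarrow{}_\beta B_{\beta^l}\longrightarrow0.
\end{equation}
We identify $M_l$ with $N$ through $\sum a_i\mapsto\sum a_iy^{\nu_l(i)-1}$. For $b\in B$, let $\lambda_0(b)$ be the solution of $\lambda_0(b)y=yb$ in which the coefficient of $y^{\nu_l(i)-1}$ in row $i$ is zero for all $i$.

\begin{proposition}\label{obstruction}
For $l\ge2$, the formula
$$
F_l(b\ot b'):=\lambda_0(b)\lambda_0(b')-\lambda_0(bb')
$$
defines a Hochschild $2$-cocycle of $B$ with values in $M_l$. The liftings of $D$ are the maps $\lambda_0+g$, where $g\colon B\to M_l$ satisfies $\hb g=-F_l$. Thus they exist if and only if $[F_l]=0$ in $H^2(B,M_l)$, and then they form an affine space over $\Der(B,M_l)$.
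\end{proposition}

\begin{proof}
The set $P:=\{(d,b)\in D\times B:dy=yb\}$ is a subalgebra. The projection $P\to B$ has kernel $N$ and the linear section given by $\lambda_0$. The liftings are its multiplicative sections. By Proposition~\ref{chain}(5), $N\cong V$ as a left $D$-module. Since $l\ge2$ we have $N\subseteq I$, and hence $N^2=0$. A pair $(d,b)$ acts on the left of $N$ through the image of $d$ in $E$, which is $\Lambda(b)$. By Proposition~\ref{chain}(2) it acts on the right through $\beta^l(b)$. So $P$ is a square zero extension of $B$ by $M_l$, and $F_l$ is its cocycle in the sense of \cite{H}. Expanding the equality $(\lambda_0+g)(b)\,(\lambda_0+g)(b')=(\lambda_0+g)(bb')$ gives $\hb g=-F_l$. Such a section is unitary, because $1$ is the only idempotent in $1+N$.
\end{proof}

\section{Split twisting maps}
We now assemble the levels to obtain the classification, and then discuss the role of each parameter. Let $\partial$ be split, with $h_i<n$ for all $i$, and let $\beta$ be compatible. By Corollary~\ref{admissible}, there is no twisting map of type $(\partial,\beta)$ unless \eqref{adm} holds. Assuming it, we set
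$$
X_l:=\{i\in X:m_i>l\}\qquad\text{and}\qquad\epsilon_l:=\sum_{i\in X_l}e_i.
$$
Then $X_1=X$ and $f(X_l)\subseteq X_l$.

\begin{theorem}\label{classification}
Every twisting map $C_n\ot A\to A\ot C_n$ of type $(\partial,\beta)$ is obtained exactly once by making the following choices, successively for $1\le l<\max m_i$:
\begin{enumerate}
\item Arbitrary elements
$$c_{l,i,j}=e_i\gamma^1_{\nu_l(i)}(b_{f^l(i),j})\in A_i\qquad(i\in X_l,\ 1\le j<h_{f^l(i)}).$$
\item If $l=1$, an arbitrary derivation $\delta\colon B\to(A/B)_\beta$.
\item If $l\ge2$, a map
$$g_l=\sum_{i\in X_l}e_i\gamma^1_{\nu_l(i)}\big|_{\epsilon_lB}\colon\epsilon_lB\to\epsilon_lM_l\qquad\text{with }\hb g_l=-F_l.$$
Here $F_l$ is the cocycle of the level $l$ extension of $\epsilon_lA$ determined by the earlier choices.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $D_1:=E$. For $l\ge2$, let $D_l$ stand for an extension of type $(\partial,\beta)$ and shape $\min(n,\nu_l)$. For $l=\max m_i$ these are the twisting maps in the statement.

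Given $D_{l+1}$, put $D_l:=D_{l+1}/J_l$. By Remark~\ref{stable}, $\epsilon_lD_{l+1}$ is an extension of $\epsilon_lA$ of level $l+1$, and it prolongs $\epsilon_lD_l$. Conversely, given $D_l$ and a prolongation $D^+$ of $\epsilon_lD_l$, form the fibre product
$$
D_l\times_{\epsilon_lD_l}D^+,
$$
with the diagonal images of $A$ and $y$. Its row $i$ is $e_iD^+$ if $i\in X_l$, and $e_iD_l$ otherwise. So it has shape $\min(n,\nu_{l+1})$. Its type is $(\partial,\beta)$, as one sees in $D^+$ if $l=1$ and in $D_l$ if $l\ge2$. Comparing rows, we see that the two constructions are mutually inverse.

Hence the extensions $D_{l+1}$ with quotient $D_l$ correspond to the prolongations of $\epsilon_lD_l$. These are described by Theorem~\ref{step} and Propositions~\ref{levelone} and~\ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take one block. Then every $\beta$ is compatible, and \eqref{adm} says that $h\mid n$. The case $h=n$ is Lemma~\ref{E}, and the case $h<n$ is Theorem~\ref{classification}. Explicitly, $F_l(b\ot b')$ is the coefficient of $y^{lh-1}$ in the product
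$$
\Bigl(\sum_{j=1}^{lh-1}\gamma^1_j(b)y^{j-1}\Bigr)\Bigl(\sum_{j=1}^{lh-1}\gamma^1_j(b')y^{j-1}\Bigr),
$$
computed in the extension of shape $lh$.
\end{proof}

\begin{remark}
For $h=1$ we have $B=A$, $\beta=\gamma^1_1$ and $M_l={}_\beta A_{\beta^l}$, and we recover \cite[Theorem~4.1]{GGV}. Suppose instead that $B$ is central in $A$ and $\beta=\ide$. If $B$ is central in $D_l$, then $\lambda(b):=b$ is a lifting. Its full liftings are $B$-linear, so $B$ commutes with the operator \eqref{Y} and remains central in $D_{l+1}$. The maps $\gamma^1_{lh}$ obtained in this way are the arbitrary $B$-linear maps that vanish at $1$. This is \cite[Theorem~3.2]{GGV}.
\end{remark}

The next result shows that the parameters $c_{l,i,j}$ only record the choice of the generator $y$.

\begin{proposition}\label{gauge}
Let $(D,y)$ be an extension of type $(\partial,\beta)$ and let $u\in1+I$. Then $(D,uy)$ is an extension of the same shape and type. If it has level $l\ge2$, its liftings are the conjugates by $u$ of those of $(D,y)$. If it has constant shape, then $u$ can be chosen so that the $c_{l,i,j}$ take any prescribed values.
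\end{proposition}

\begin{proof}
Write $u=1+w$ and $y':=uy$. By Proposition~\ref{chain}(1), $I$ is nilpotent and $e_iDy^jI\subseteq e_iDy^{j+1}$. By induction, $e_iy'^j\in e_iy^j+e_iDy^{j+1}$. This gives the first assertion. The second one holds because $dy=yb$ is equivalent to $udu^{-1}y'=y'b$.

Suppose now that $w\in J_l$. Then $y'\equiv y$ modulo $J_l$, so the choices with index less than $l$ do not change. If $ya=\partial(a)+dy$, then
$$
y'a\equiv\partial(a)+w\partial(a)+dy'\pmod{J_ly}.
$$
Hence $c_{l,i,j}$ increases by $\widehat{e_iw}(b_{f^l(i),j-1})$. By Proposition~\ref{chain}(3) these elements can be prescribed arbitrarily. It suffices to do this for $l=1,2,\dots$ in turn.
\end{proof}

\begin{example}\label{obstructed}
For each $h$ we give a field $A$ with a non zero obstruction. Let $k:=\mathbb Q$ and $B:=\mathbb Q(t_1,t_2)$, and let $\delta_1,\delta_2$ be the two partial derivatives. By \cite[Corollary~4.2]{GGV}, the rule
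$$
zb=bz+\delta_1(b)z^2+(\delta_1^2+\delta_2)(b)z^3
$$
defines an extension $T$ of $B$ of shape $4$, which has a prolongation only if $[\delta_1]\cup[\delta_2]=0$ in $H^2(B,B)$. This class is not zero, since coboundaries are symmetric and $\delta_1\cup\delta_2$ is not. So $T$ has no lifting.

Let $L:=\mathbb Q(2^{1/h})$, with basis $2^{j/h}$ $(0\le j<h)$, and let
$$
A:=L\ot B\subseteq D:=\End_{\mathbb Q}(L)\ot T=M_h(T).
$$
Let $y$ be the matrix with $1$ in the places $(j-1,j)$, with $z$ in the place $(h-1,0)$, and with $0$ elsewhere. Then $y^h=z$ and $D/Dz=\End(A_B)$. Applying Lemma~\ref{E} to the quotients $Dz^l/Dz^{l+1}$, we see that $D$ is an extension of $A$ of height $h$ and level~$4$.

If $\lambda$ were a lifting of $D$, the equation $\lambda(b)y=yb$ would force the first $h-1$ columns of $\lambda(b)$ to be those of the scalar matrix $b$. The last diagonal entry $\mu(b)$ would then be multiplicative in $b$, and would satisfy $\mu(b)z=zb$. So $\mu$ would be a lifting of $T$. Hence $[F_4]\ne0$.
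\end{example}

\section{Products of division algebras}
Here we prove Theorem~B. We begin by showing that, for these algebras, the hypotheses of Section~4 are always satisfied.

\begin{theorem}\label{division}
Let $A$ be a finite product of division algebras and let $D$ be an extension of constant shape $n$. Then $B$ is a finite product of division algebras, and $D$ is split with respect to the primitive idempotents of $B$. Consequently, after removing the blocks of height $n$, it is one of the extensions of Theorem~\ref{classification}.
\end{theorem}

\begin{proof}
The algebra $D$ is left Artinian. Let $\mathfrak r$ be its radical and let $e$ be a primitive idempotent of $A$. The set $e\mathfrak r\subseteq eD=\bigoplus_j eAy^j$ is stable under left multiplication by the division algebra $eA$ and under right multiplication by $y$. If it contained an element with non zero constant term, it would contain $ey^{n-1},ey^{n-2},\dots,e$, which is impossible. Thus $\mathfrak r\subseteq Dy$. Hence $\mathfrak rV=0$, and $V$ is semisimple.

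Write $V=\bigoplus_iA_i$, with each $A_i$ a simple $D$-module. The $A_i$ are left ideals of $A$, and so $A_i=Ae_i$ for orthogonal central idempotents $e_i$. We have $\partial(A_i)\subseteq A_i$, and $\partial(e_i)=0$ because $\partial(1)=0$.

Let $0\ne b\in B_i$. Right multiplication by $b$ is a non zero endomorphism of the simple module $A_i$, so it is bijective. Then $b'b=e_i$ for some $b'\in A_i$, and $\partial(b')b=0$ gives $b'\in B_i$. So $B_i$ is a division algebra. Let $h_i$ be the nilpotency index of $\partial$ on $A_i$. Then $\partial^{h_i-1}(A_i)$ is a non zero right ideal of $B_i$, and therefore it contains $e_i$. Thus $\partial$ is split. Finally, $\beta$ is compatible because the $B_i$ have no non trivial idempotents.
\end{proof}

\begin{corollary}
Let $A$ be reduced and left Noetherian. By Goldie's theorem, its left quotient ring $Q$ is a finite product of division algebras. Every bijective twisting map of $A$ with $C_n$ is the restriction of a twisting map of $Q$.
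\end{corollary}

\begin{proof}
The extension $D$ is free over $A$ on both sides. So right multiplication by a regular element of $A$ is an injective, hence bijective, endomorphism of the finite length $Q$-module $Q\ot_AD$. It follows that these elements form a left Ore set of regular elements of $D$. The localization is $Q\ot_AD=\bigoplus_{j<n}Qy^j$.
\end{proof}

\begin{example}
Let $k$ be a field and $A:=k(t)$. By L\"uroth's theorem $B=k(r)$, where $r$ is a rational function of degree $h$. A square zero extension of $k(r)$ has exactly one splitting for each lift of $r$, so there are no obstructions. For $n=mh$ with $m\ge2$, the twisting maps with a given $\partial$ are therefore parametrized by arbitrary elements $\beta(r)\in B\setminus k$, $\delta(r)\in A/B$, $\gamma^1_{lh}(r)\in A$ $(2\le l<m)$ and $\gamma^1_{lh}(b_j)\in A$ $(1\le l<m,\ 1\le j<h)$.
\end{example}

\subsection{\'Etale algebras}
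Let $k$ be a field and let $A$ be a finite product of finite separable field extensions of $k$. Any subalgebra $B$ is a product of separable field extensions $B_i$. It is the kernel of a split operator, with $h_i=\dim_{B_i}A_i$, and all its endomorphisms are compatible. In view of Lemmas~\ref{E} and~\ref{topblocks}, we assume that $h_i<n$ for all $i$. We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ is true, and for $0$ otherwise.

\begin{theorem}\label{etale}
Twisting maps of type $(\partial,\beta)$ exist if and only if \eqref{adm} holds. In that case they are parametrized by $k^\kappa$, where
$$
\kappa=\sum_{i\in X}[B_i:k]\sum_{l=1}^{m_i-1}\Bigl(h_ih_{f^l(i)}-(h_i-1)\,[\beta^l_i=\beta^0_i]-[\beta^l_i=\beta^1_i]\Bigr).
$$
Each of the resulting algebras is isomorphic to $\End_T(A\ot_BT)$, where
$$
T:=B[z;\beta]/\langle e_iz^{m_i}:i\in X\rangle\qquad\text{and}\qquad zb=\beta(b)z.
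$$
In particular, if $A$ is a field and $n=mh$, the algebra is $M_h\bigl(B[z;\beta]/\langle z^m\rangle\bigr)$.
\end{theorem}

\begin{proof}
The algebras $\epsilon_lB$ are separable, so their Hochschild cohomology vanishes in positive degrees. Thus there are no obstructions, all derivations are inner, and $\Der(\epsilon_lB,-)$ is exact.

We count dimensions for a fixed $l$ and a fixed $i\in X_l$, in units of $[B_i:k]$. The $c_{l,i,j}$ contribute $h_i(h_{f^l(i)}-1)$. Since $A$ is commutative, $B$ acts on each side of the two outer terms of \eqref{ses} by scalars of $B_i$. The inner derivations with values in such a bimodule form a space of the same dimension if the two actions differ, and vanish if they agree. So these terms contribute
$$
(h_i-1)\bigl(1-[\beta^l_i=\beta^0_i]\bigr)\qquad\text{and}\qquad1-[\beta^l_i=\beta^1_i].
$$
For $l=1$ the second number is zero, and the first one counts the derivations $\delta$. Adding up, we obtain $\kappa$.

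Now let $D$ be one of these extensions. The algebra $E$ is separable and $I$ is nilpotent. By Wedderburn's principal theorem, we can regard $E$ as a subalgebra of $D$ complementary to $I$. Let $\varepsilon\in E$ be a projection of $A$ onto $B$. It is a full idempotent, with $\varepsilon E\varepsilon=B$ and $E\varepsilon\cong A$. By Morita theory,
$$
D\cong\End_{T'}(D\varepsilon)\cong\End_{T'}(A\ot_BT'),\qquad\text{where }T':=\varepsilon D\varepsilon.
$$
By items (3) and (5) of Proposition~\ref{chain}, $J_l/J_{l+1}\cong\bigoplus_{i\in X_l}S(\beta^l_i)$, with $E$ acting on both sides by composition. Therefore
$$
\varepsilon(J_l/J_{l+1})\varepsilon\cong(\epsilon_lB)_{\beta^l}\qquad\text{and}\qquad\dim T'=\sum_im_i[B_i:k]\ge\dim T.
$$
As $B$ is separable, the bimodule surjection $\varepsilon I\varepsilon\to B_\beta$ splits. The image $z$ of $1$ satisfies $zb=\beta(b)z$.

We have $I^2\subseteq J_2$ by Proposition~\ref{chain}(1). By \eqref{beta}, the element $e_iy^{h_i}\cdot e_{f(i)}y^{h_{f(i)}}$ of $I^2$ has lowest term $e_iy^{\nu_2(i)}$. So $I^2=J_2$, and hence $B$ and $z$ generate $T'$. Finally, $z^{m_i}\in J_{m_i}$, and the $i$-th idempotent of $B\subseteq T'$ kills $J_l/J_{l+1}$ for all $l\ge m_i$. So it kills $z^{m_i}$. We obtain a surjection $T\to T'$, which is bijective by the dimension count.
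\end{proof}

Theorems~\ref{division} and~\ref{etale} prove Theorem~B. For $A=k^r$, a subalgebra is a partition of $\{1,\dots,r\}$, the $h_i$ are the sizes of the parts, and $\beta$ is a self-map $f$ of the set of parts. This extends to every $n$ the description given in \cite{CLN} for $n=2$.

\begin{corollary}
The number of twisting maps of $\mathbb F_{q^d}$ with $C_n$, over $k=\mathbb F_q$, is
$$
\sum_{h\mid\gcd(d,n)}\bigl|\GL_{h-1}(\mathbb F_{q^{d/h}})\bigr|\,\sigma_h.
$$
Here $\sigma_n:=1$ and, for $h<n$, with $t:=n/h-1$ and $\phi$ Euler's function,
$$
\sigma_h:=\sum_{r\mid d/h}\phi(r)\,q^{\frac dh\left(th^2-(h-1)\lfloor t/r\rfloor-\lceil t/r\rceil\right)}.
$$
\end{corollary}

\begin{proof}
For a given $h$, the kernel $B$ is the subfield with $v:=q^{d/h}$ elements. There are $\prod_{j=1}^{h-1}(v^h-v^j)$ ordered bases that start with $1$, and each operator comes from $v^{h-1}$ of them. So there are $|\GL_{h-1}(\mathbb F_v)|$ operators. The field $B$ has $\phi(r)$ automorphisms of order $r$ for each $r\mid d/h$. For such a $\beta$, the equalities $\beta^l=\ide$ and $\beta^l=\beta$ hold for $\lfloor t/r\rfloor$ and $\lceil t/r\rceil$ values of $l\in\{1,\dots,t\}$, respectively. Now apply Theorem~\ref{etale}.
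\end{proof}

\subsection{Matrix algebras}
We close with two examples, over a field $k$, which show that Theorem~B has no direct analogue for all semisimple algebras.

\begin{example}
Let $B$ be any algebra of dimension $n$, with basis $v_1=1,v_2,\dots,v_n$. Its right action on row vectors embeds it in $A:=M_n(k)$. As a right $B$-module $A\cong B^n$, and the identity matrix corresponds to $(v_1,\dots,v_n)$, which belongs to a basis. By Lemma~\ref{E}, $M_n(B)$ is a twisted tensor product of $M_n(k)$ with $C_n$. So every algebra of dimension $n$ occurs as the kernel of a split operator on $M_n(k)$.
\end{example}

\begin{example}\label{nonsplit}
Let $A:=M_3(k)$, let $\alpha$ be conjugation by $\operatorname{diag}(1,-1,1)$, and let $\partial(a):=e_{12}a-\alpha(a)e_{12}$, where $e_{12}$ is the matrix unit. Then $\partial\ne0$ is an $\alpha$-derivation. From $\alpha^2=\ide$, $\alpha(e_{12})=-e_{12}$ and $e_{12}^2=0$ we get $\partial^2=0$ and $\alpha\partial+\partial\alpha=0$. By \cite[Example~1.8]{GGV}, the rule $ya=\partial(a)+\alpha(a)y$ defines a twisting map with $n=2$. If it were split, there would be one block, of height $2$, and $\dim A$ would be even.
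\end{example}

\end{document}
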